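# Disentangling singularities at any order: completeness and cost of non-linear mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-linear mappings factorise overlapping singularities without splitting an integral into sectors, but they have so far been found case by case. We prove that they always succeed for integrands built from polynomials with positive coefficients, once power maps and auxiliary integration variables are admitted. For logarithmic singularities we determine the necessary number of variables up to a factor of two, and exactly for a large class. As an application we factorise the massless on-shell planar ladder box at every loop order, without auxiliary variables.

## 1. Introduction

Fully differential predictions beyond next-to-leading order require the Laurent expansion of integrals with overlapping singularities. Anastasiou, Herzog and Lazopoulos observed that these can often be factorised by non-linear maps of the unit hypercube onto itself, so that one integral remains one integral [1, 2]. They used the method for $H\to b\bar b$ at NNLO [3].

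Their maps were tailored to particular singularity structures. For massless two-loop boxes they found no complete set and had to use sectors as well [2]. We know of no later result that says when the method works.

Here we address this question at arbitrary order. Let $n$ be the number of integration variables and $m$ the number of divergent facets of the Newton polytope.

- A single integral in at most $n+m$ variables always suffices, even for power divergences (Theorem 1).
- For logarithmic divergences $\max(n,m)$ variables suffice. In particular, no auxiliary variable is needed if $m\le n$ (Theorem 2).
- With independently regulated exponents, no factorised representation of a logarithmic integral has fewer than $m/2$ variables (Theorem 3). This bound is attained when $m$ is large compared with $n$ and the facets can be paired.

We then apply the results to multiple soft emission and to ladder boxes.

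## 2. Singular integrals at higher orders

We write $\bar x=1-x$ and pass from the hypercube to the positive orthant by $t_i=x_i/\bar x_i$. A *polynomial* will mean a finite sum of Laurent monomials in $t$ with positive coefficients. We consider

$$
I(\theta)=\int_{\mathbb R_+^n}\prod_{i=1}^n\frac{dt_i}{t_i}\;\Omega(t)\,J(t),\qquad 
\Omega=t^a\prod_j P_j(t)^{-c_j},\qquad \theta=(a,c). \tag{2.1}
$$

The physical exponents are $\theta_0+\epsilon\theta_1$, with $\theta_0$ real. The measurement function $J$ depends on the ratios $t^k/P_j$, where $t^k$ is a monomial of $P_j$. It is smooth up to the boundary of their bounded range.

This class contains Feynman integrals whose Symanzik polynomials have positive coefficients. It also contains phase-space integrals whose denominators have positive coefficients as polynomials in the $x_i$ and $\bar x_i$, such as the model integrals of [1]. Two general strategies exist for expanding (2.1).

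**i) Subtraction.** Counterterms are attached to faces of the Newton polytope [4]. Recent work has made this possible for all logarithmic integrals (2.1) [5] and, with regularised integration, for power divergences [6]. The result is a sum of integrals of different dimensions, and no factorising change of variables is produced.

**ii) Direct integration.** One first factorises the singularities and then applies

$$
x^{-1+b\epsilon}=\frac{\delta(x)}{b\epsilon}+\sum_{k\ge0}\frac{(b\epsilon)^k}{k!}\left[\frac{\log^kx}{x}\right]_+ , \tag{2.2}
$$

or a higher Taylor subtraction. Sector decomposition always achieves this [7, 8, 9], at the price of many integrals. The mappings of [1, 2] keep one integral but come with no guarantee.

Our aim is to have both the guarantee and the single integral. We call $I$ *factorised in $N$ variables* on an open set $\mathcal U$ of exponents if

$$
I(\theta)=\int_{[0,1]^N}\prod_{i=1}^N dx_i\;x_i^{-1+\gamma_i(\theta)}\,\bar x_i^{-1+\bar\gamma_i(\theta)}\;F(x;\theta). \tag{2.3}
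$$

Here $\gamma_i$ and $\bar\gamma_i$ are affine in $\theta$. The remainder $F$ is holomorphic in $\theta$ and of class $C^K$ on the closed hypercube, with $K$ large enough for the Taylor subtractions that define the integral. Unless stated otherwise, all components of $\theta$ vary independently, as they may in sector decomposition.

## 3. Factorising overlapping singularities

### 3.1 Sectors and the Newton polytope

For $v\in\mathbb R^n$ let $\operatorname{ord}_vQ$ be the minimum of $k\cdot v$ over the monomials $t^k$ of $Q$. Since there are no cancellations,

$$
Q(t)\asymp\exp(-\operatorname{ord}_vQ)\qquad\text{at } t=\exp(-v). \tag{3.1}
$$

The symbols $\lesssim$ and $\asymp$ hide constants that are independent of the integration variables and locally uniform in $\theta$. We extend $\operatorname{ord}_v$ additively to products of powers.

We assume that the Newton polytope $\mathcal P$ of $\prod_jP_j$ has dimension $n$, since otherwise the integral is scaleless. Its facets $\rho$ have integer inner normals $v_\rho$. We put $\operatorname{ord}_\rho=\operatorname{ord}_{v_\rho}$ and $\lambda_\rho(\theta)=\operatorname{ord}_\rho\Omega$.

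The integral converges when all $\operatorname{Re}\lambda_\rho>0$, and for $J=1$ it continues meromorphically to all $\theta$ [10]. One point of convergence, $\theta_*$, has all $c_j=1$ and $a$ in the interior of $\mathcal P$.

A facet is *divergent* if $\lambda_\rho(\theta_0)\le0$. The divergent facets form a set $D$ with $m$ elements. The integral is *logarithmic* if no $\lambda_\rho(\theta_0)$ is negative.

Shifting the facets by small generic rational amounts gives a simple polytope $\{\ell:\ell\cdot v_\rho\ge h_\rho\}$ with the same normals. Its normal fan $\Sigma$ refines that of $\mathcal P$, and the maximal cones of $\Sigma$ are sectors of the kind used in [9]. We identify a cone $\sigma$ with its set of generators. These are linearly independent, and there is a rational point $\ell_\sigma$ with

$$
\ell_\sigma\cdot v_\rho\ge h_\rho,\qquad\text{with equality exactly for }\rho\in\sigma. \tag{3.2}
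$$

We call any configuration of rational vectors and cones with these two properties *convex*.

A polynomial $Q$ is *adapted* to a family of cones if $\operatorname{ord}_vQ$ is linear on each of them. Equivalently, for each cone one monomial of $Q$ has minimal order along all its generators. Every $P_j$ is adapted to $\Sigma$.

Finally, a *pairing* is a partition of $D$ into $\mu$ blocks. Each block is a single facet, or two facets that lie in no common cone. Thus $\lceil m/2\rceil\le\mu\le m$, and $\mu=m$ is always possible.

### 3.2 The non-linear mapping and auxiliary variables

The basic map of [1, 2] is

$$
x_i\mapsto\alpha(x_i,A,B)=\frac{x_iA}{x_iA+\bar x_iB},\qquad\text{that is,}\qquad t_i\mapsto t_i\,\frac AB, \tag{3.3}
$$

where $A$ and $B$ depend on the other variables. We call it a *shear*. It preserves $\prod_i dt_i/t_i$.

We add two operations. The first is the *power map* $t_i\mapsto t_i^p$ with rational $p\neq0$. The second is the insertion of an *auxiliary variable*,

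$$
1=\int_0^\infty\frac{dw}{w}\,\varphi(w),\qquad \varphi(w)=\frac{\Gamma(2M)}{\Gamma(M)^2}\,\frac{w^M}{(1+w)^{2M}} . \tag{3.4}
$$

A simple example shows what the auxiliary variable is for. The integral

$$
E_n=\int_{[0,1]^n}\prod_i dx_i\,x_i^{-1+\epsilon}\prod_{i<j}(x_i+x_j)^{\epsilon}\;J \tag{3.5}
$$

models the energies of $n$ soft partons. For $n=3$ it has seven singular limits, while a cube has only six faces. Insert (3.4) and substitute

$$
t_i=\frac{s\,\tau_i}{\tau_1+\tau_2+\tau_3},\qquad 
w=\frac{\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3}{\tau_1+\tau_2+\tau_3}. \tag{3.6}
$$

Now $\tau_i\to0$ makes parton $i$ soft, $\tau_i\to\infty$ makes the other two soft, and $s\to0$ makes all three soft. Each limit has its own face of a four-dimensional hypercube. The weight $\varphi(w)$ suppresses every region in which the middle one of the $\tau_i$ is not of order one.

In general the shears are supplied by the following lemma. It is the toric fact that a divisor is a difference of ample divisors, written out for polynomials.

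**Lemma 1.** *For a convex configuration and any rational numbers $g_\rho$, there are adapted polynomials $A,B$ with rational exponents such that $\operatorname{ord}_\rho(A/B)=g_\rho$ for all $\rho$.*

*Proof.* By linear independence, choose rational $\ell'_\sigma$ with $\ell'_\sigma\cdot v_\rho=g_\rho$ for $\rho\in\sigma$. Put

$$
A=\sum_\sigma t^{\Lambda\ell_\sigma+\ell'_\sigma},\qquad B=\sum_\sigma t^{\Lambda\ell_\sigma}.
$$

By (3.2), for a large integer $\Lambda$ the terms of minimal order along $v_\rho$ are those with $\rho\in\sigma$. Their orders are $\Lambda h_\rho+g_\rho$ in $A$ and $\Lambda h_\rho$ in $B$. The term labelled by $\sigma$ is therefore minimal along all generators of $\sigma$. ∎

### 3.3 One integral always suffices

**Theorem 1.** *Fix a pairing with $\mu$ blocks and any $K$. After $\mu$ auxiliary variables are inserted, $n+\mu$ shears and as many power maps bring (2.1) to the form (2.3) with $N=n+\mu$. The substitution is rational and independent of $J$. The representation holds near a real segment joining $\theta_0$ to the region of convergence.*

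The construction can be read as a Faddeev–Popov gauge fixing of Cox's homogeneous coordinates [11], which were applied to Feynman integrals in [12]. The functions $u_\rho$ below play the role of the $u$-variables of [13, 14].

*Proof.* Let $\mathcal U$ be a small neighbourhood of a segment $\theta_0+s\theta_*$, $0\le s\le s_1$, that ends in the region of convergence. On $\mathcal U$ all $\lambda_\rho$ are bounded, and $\operatorname{Re}\lambda_\rho\ge\eta>0$ for $\rho\notin D$.

*The mapping.* Apply Lemma 1 to $\Sigma$ and clear the denominators of the exponents. This gives an integer $p$ and, for every facet, a ratio $U_\rho=A_\rho/B_\rho$ of adapted polynomials with $\operatorname{ord}_{\rho'}U_\rho=p\,\delta_{\rho\rho'}$. Put $u_\rho=U_\rho^{1/p}$.

Every point can be written as $-\log t=\sum_\rho s_\rho v_\rho$, with $s_\rho\ge0$ supported on one cone. Then $u_\rho\asymp\exp(-s_\rho)$ by (3.1). Hence

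$$
u_\rho\lesssim1,\qquad Q\asymp\prod_\rho u_\rho^{\operatorname{ord}_\rho Q},\qquad \log t=\sum_\rho v_\rho\log u_\rho+O(1), \tag{3.7}
$$

for every adapted $Q$, monomials included. For a pair $\{\rho,\rho'\}$ we also have $u_\rho+u_{\rho'}\asymp1$.

Complete each single block to a pair with a dummy facet that has $v=0$, $U=1$ and $\lambda=1$. Let $\hat D$ be $D$ together with the dummies. To the $l$-th pair $\{\rho,\rho'\}$ assign an auxiliary variable $w_l$ and a new variable $x_l$, and write $y_\rho=x_l$, $y_{\rho'}=\bar x_l$. Substitute

$$
w_l=\left(\frac{x_l}{\bar x_l}\right)^{p}\frac{U_{\rho'}(t)}{U_\rho(t)},\qquad
t_i=z_i\prod_{\rho\in\hat D}y_\rho^{\,v_{\rho,i}} . \tag{3.8}
$$

The first substitution is a shear and a power map for each $l$. The second is a shear for each $i$. In the region of convergence we obtain

$$
I=p^\mu\int\prod_i\frac{dz_i}{z_i}\prod_l dx_l\prod_{\rho\in\hat D}y_\rho^{-1+\lambda_\rho}\;R,\qquad
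R=\Omega J\prod_{\rho\in\hat D}y_\rho^{-\lambda_\rho}\prod_l\varphi(w_l). \tag{3.9}
$$

*Derivatives of $R$.* Put $r_\rho=u_\rho/y_\rho$, so that $w_l=(r_{\rho'}/r_\rho)^p$. The convex combination $x_lr_\rho+\bar x_lr_{\rho'}=u_\rho+u_{\rho'}$ is of order one. Therefore both members of the pair obey

$$
|\log r_\rho|\le\tfrac1p|\log w_l|+O(1). \tag{3.10}
$$

Treat the $y_\rho$ as independent, so that $\partial_{x_l}=\partial_{y_\rho}-\partial_{y_{\rho'}}$. For adapted $Q$ define

$$
\hat Q=Q(t)\prod_{\rho\in D}y_\rho^{-\operatorname{ord}_\rho Q}.
$$

A monomial $t^k$ of $Q$ contributes to $\hat Q$ a multiple of $z^k\prod y_\rho^{e_\rho}$, where $e_\rho=k\cdot v_\rho-\operatorname{ord}_\rho Q$ is a non-negative integer. By (3.7) this term is $\lesssim\hat Q\prod_{\rho\in D}u_\rho^{e_\rho}$.

A derivative $\partial_y^\kappa$ annihilates the term unless $\kappa\le e$, and then costs a factor $y^{-\kappa}$. The operators $z_i\partial_{z_i}$ only multiply it by constants. Since $u_\rho\lesssim1$, every term $q$ of $\hat Q$ satisfies

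$$
|\partial_y^\kappa(z\partial_z)^{\kappa'}q|\lesssim\hat Q\prod_\rho r_\rho^{\kappa_\rho}.
$$

The function $R$ is built from $z^a$, powers of the $\hat P_j$, the ratios $q/\hat P_j$ that enter $J$, and the quantities $r_\rho^p=\hat A_\rho/\hat B_\rho$. The dummies contribute only powers of $y_\rho=1/r_\rho$, whose logarithmic derivatives obey the same bound. Also $|(w\partial_w)^j\varphi|\lesssim\varphi$. The chain rule and (3.7) give

$$
|\partial_y^\kappa(z\partial_z)^{\kappa'}R|\lesssim\prod_{\rho\notin D}u_\rho^{\eta}\prod_{\rho\in\hat D}r_\rho^{\operatorname{Re}\lambda_\rho+\kappa_\rho}\prod_l\exp(-M|\log w_l|). \tag{3.11}
$$

By (3.10), we can choose $M$ so large that the last two products together are $\lesssim\prod_l\exp(-|\log w_l|)$ for all $|\kappa|\le K+1$.

*The variables $z$.* Equations (3.7) and (3.8) give

$$
\log z=\sum_{\rho\notin D}v_\rho\log u_\rho+\sum_{\rho\in D}v_\rho\log r_\rho+O(1).
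$$

Together with (3.10), this shows that (3.11) is $\lesssim\prod_i\exp(-\eta'|\log z_i|)$ for some $\eta'>0$.

Set $z_i=(\zeta_i/\bar\zeta_i)^{p'}$ with $p'$ an integer. The bound becomes $\prod_i(\zeta_i\bar\zeta_i)^{\eta'p'}$. The measure and each $\zeta_i$-derivative cost one factor $1/(\zeta_i\bar\zeta_i)$. For large $p'$, the function $F\propto R/\prod_i\zeta_i\bar\zeta_i$ thus has bounded derivatives up to order $K+1$, uniformly on $\mathcal U$.

It follows that $F$ is $C^K$ on the closed hypercube and holomorphic in $\theta$. For $K$ above the degree of divergence, (3.9) then defines the continuation of $I$ to $\mathcal U$. ∎

### 3.4 Logarithmic singularities need fewer variables

We first give a criterion for success that involves only orders of vanishing. A *coordinate cone* is generated by some of the vectors $\pm e_i$, no two of them opposite. In this subsection polynomials may have rational exponents.

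**Lemma 2.** *Let $\Omega$ have the form (2.1) in $N$ variables, with $\theta$ ranging over an affine family through $\theta_0$. Assume that:*

1. *at $\theta_0$ the function $v\mapsto\operatorname{ord}_v\Omega$ is non-negative, and its zero set $Z$ is a union of coordinate cones;*
2. *all polynomials are adapted to these cones;*
3. *$J$ is a smooth function of finitely many bounded ratios of adapted polynomials.*

*Then for any $K$, the power maps $t_i\mapsto t_i^p$ with large $p$ give the form (2.3) near $\theta_0$. The singular faces correspond to the generators $e$ of $Z$ and have $\gamma=p\operatorname{ord}_e\Omega$.*

*Proof.* Write $t=\exp(-v)$. Put $x_e=x_i$ for $e=e_i$ and $x_e=\bar x_i$ for $e=-e_i$, and define

$$
R=\Omega\prod_{e\in Z}x_e^{-\operatorname{ord}_e\Omega}.
$$

This is again a product of powers of adapted polynomials. Its order vanishes on $Z$ for all $\theta$.

Let $d$ be the distance from $v$ to $Z$. At $\theta_0$ the order of $R$ is non-negative, piecewise linear and zero only on $Z$, so it is at least a multiple of $d$. Changing $\theta$ changes it by $O(|\theta-\theta_0|\,d)$. All $v$-derivatives of the logarithm of a polynomial are bounded. Hence, near $\theta_0$, the function $RJ$ and all its $v$-derivatives are $\lesssim\exp(-cd)$ for some $c>0$.

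We claim that every derivative of $RJ$ containing $\partial/\partial v_i$ is $\lesssim\exp(-\eta|v_i|)$ for some $\eta>0$. Fix a large $\Lambda$. If $|v_i|\le\Lambda d$, the claim follows from the previous bound.

Otherwise let $v'$ be a nearest point of $Z$, lying in a cone $\sigma$. Then $e=\operatorname{sign}(v_i)e_i$ is a generator of $\sigma$, and $e\cdot v'\ge|v_i|-d$. Consider a bounded ratio of adapted polynomials with positive order along $e$. Its order is linear and non-negative on $\sigma$, and Lipschitz everywhere. So the ratio and all its derivatives are

$$
\lesssim\exp(C'd-c'|v_i|)\lesssim\exp(-c'|v_i|/2)
$$

for large $\Lambda$. Call such a function *small*.

For an adapted polynomial $Q=\sum_kq_kt^k$ we have

$$
e\cdot\nabla_v\log Q+\operatorname{ord}_eQ=-\sum_k(k\cdot e-\operatorname{ord}_eQ)\,\frac{q_kt^k}{Q},
$$

and each term on the right is small. Since $\operatorname{ord}_eR=0$, the derivative $e\cdot\nabla_v\log R$ is small. A ratio entering $J$ either has order zero along $e$, so that its logarithmic derivative is small, or has positive order and is itself small. This proves the claim.

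For $e=\pm e_i$ not in $Z$ we have $d\ge\max(0,e\cdot v)$. Taking a geometric mean of the bounds obtained, and decreasing $\eta$, we find

$$
|\partial_v^\kappa(RJ)|\lesssim\prod_{i:\,\kappa_i>0}(x_i\bar x_i)^\eta\prod_{e\notin Z}x_e^\eta .
$$

The power maps replace $\eta$ by $p\eta$. They replace $x_e$ in the prefactor by $x_e^p$ times a smooth positive function.

The measure is $\prod_i dx_i/(x_i\bar x_i)$, and $\partial_{x_i}=-(x_i\bar x_i)^{-1}\partial_{v_i}$. For large $p$, therefore, $RJ/\prod_{e\notin Z}x_e$ has bounded $x$-derivatives up to order $K+1$. ∎

**Theorem 2.** *Let $I$ be logarithmic and $K$ arbitrary. After $N-n$ auxiliary variables are inserted, shears and power maps factorise $I$ near $\theta_0$*

*(a) with $N=\max(n,m)$;*

*(b) with $N=\mu$, for any pairing with $\mu\ge Cn$, where $C$ is an absolute constant.*

The proof overwrites coordinates one at a time. This device is used in [15] to relate different embeddings of an affine variety.

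*Proof.* Each auxiliary variable adds $M$ times the modulus of its component of $v$ to $\operatorname{ord}_v\Omega$. At $\theta_0$ the order is therefore non-negative, and its zero set is the union of the cones $\sigma\subset D$. Record their generators as the columns of an $N\times m$ matrix $V$, whose auxiliary rows vanish. By Lemma 2 it suffices to turn the columns into distinct vectors $\pm e_i$ while keeping all polynomials adapted.

Consider a shear $t_i=t_i'(A/B)^p$ with $A$ and $B$ adapted. Take $p$ to be a common denominator of the exponents present. Each polynomial $Q$ then becomes a new polynomial $Q'$ divided by powers of $A$ and $B$.

Orders transform by $v_i=v_i'+p\operatorname{ord}_{v'}(A/B)$. This is a homeomorphism of $\mathbb R^N$ that is linear on each of our cones. So the zero set is again the union of the cones spanned by the new columns. Each $Q'$ is adapted to them, because $Q$, $A$ and $B$ have linear order there.

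Two kinds of operation on $V$ are thus available.

- Shears by monomials and power maps realise all invertible rational row operations.
- If the rows other than the $i$-th define a convex configuration, Lemma 1 lets us replace row $i$ by any rational row.

Convexity depends only on the row space and persists when that space is enlarged. The original rows are convex by (3.2).

(a) Reduce $V$ to independent rows and zero rows. Since $N\ge m$, we can overwrite zero rows until the row space is $\mathbb Q^D$. Row operations then give the identity matrix, padded with zeros.

(b) Let $\delta_\rho\in\mathbb Q^D$ be the indicator of $\rho$. Let $W$ be the $\mu$-dimensional space spanned by $\delta_\rho-\delta_{\rho'}$ for the pairs and by $\delta_\rho$ for the single blocks.

We use a theorem of Linial and Novik [16, Theorem 1.1]. For $\mu>d$ there is a centrally symmetric $d$-polytope with vertices $\pm q_1,\dots,\pm q_\mu$ in which any $k$ vertices without an antipodal pair form the vertex set of a face, where

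$$
k\ge \frac{C_1d}{1+\log(\mu/d)}
$$

and $C_1>0$ is absolute. Take $d=\mu-n$. If $C$ is large enough, then $k\ge n$.

Assign $q_l$ to the first member of the $l$-th block and $-q_l$ to the second. Every cone has at most $n$ generators and contains no pair, so it corresponds to a simplex face. The configuration is therefore convex, with $h_\rho=-1$. It stays convex under a small perturbation that makes the $q_l$ rational. Its $\mu-n$ rows lie in $W$.

Write these rows into the auxiliary rows of $V$. Since they are convex by themselves, we may next overwrite the $n$ original rows so as to obtain a basis of $W$. Row operations turn this into the defining basis, whose columns are distinct vectors $\pm e_l$. ∎

### 3.5 A lower bound

**Theorem 3.** *Suppose that $I$, with $J=1$, has a representation (2.3) on $\mathcal U$, however obtained. Then $2N$ is at least the number of facets for which $\lambda_\rho$ vanishes somewhere in $\mathcal U$.*

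*Proof.* We first recall why each hyperplane $H_\rho=\{\lambda_\rho=0\}$ is a pole of $I$ (compare [10]). Take all $c_j=1$ and $a$ in the relative interior of the facet $\rho$. At this point, and at nearby real points of $H_\rho$, all other $\lambda_{\rho'}$ are positive. The hyperplanes are therefore distinct. As they all contain the origin, no two are parallel.

At such a point the integrand is bounded below on an infinite tube around the ray through $v_\rho$, by (3.1). By Fatou's lemma, $I\to\infty$ as the point is approached from the region of convergence. The polar set of $I$ is analytic and contains an open set of real points of $H_\rho$. Hence it contains $H_\rho$.

Taylor subtraction shows that (2.3) has poles only where some $\gamma_i$ or $\bar\gamma_i$ is a non-positive integer. These poles form at most $2N$ families of parallel hyperplanes. Each family contains at most one $H_\rho$. ∎

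For a logarithmic integral, let $N_{\min}$ be the least dimension in which our operations give a factorisation near $\theta_0$ for all $J$. Theorems 2 and 3 give

$$
\max\big(n,\lceil m/2\rceil\big)\;\le\;N_{\min}\;\le\;\max(n,m). \tag{3.12}
$$

Auxiliary variables are thus unnecessary for $m\le n$ and unavoidable for $m>2n$. If $m\ge2Cn$ and all divergent facets, except possibly one, can be paired, then

$$
N_{\min}=\lceil m/2\rceil .
$$

With power divergences, every divergent $\lambda_\rho$ vanishes on the segment of Theorem 1. Any representation valid near that segment therefore has $N\ge m/2$.

## 4. Applications

### 4.1 Multiple soft emission

For the integral (3.5), the order at $\epsilon=0$ is $\sum_i\max(0,-v_i)$. Its zero set is the positive orthant, subdivided by the hyperplanes $v_i=v_j$. The divergent facets correspond to the non-empty sets $S$ of soft partons, and the cones correspond to chains of such sets. So $m=2^n-1$. We claim that

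$$
N_{\min}(E_n)=2^{n-1}. \tag{4.1}
$$

The lower bound is Theorem 3. For the upper bound, let $W_0$ be the space of rows $g$ that vanish on the full set and satisfy $g(S)=-g(S^c)$ on the other sets. It has dimension $2^{n-1}-1$.

Use $t_1$ and the ratios $t_j/t_1$ as variables. The rows of the ratios are independent and lie in $W_0$. Overwrite $2^{n-1}-n$ auxiliary rows to complete them to a basis of $W_0$.

Next apply the shear that replaces $t_1$ by $s=t_1(1+\sum_{j>1}t_j/t_1)$. The polynomial in brackets is adapted to all chains, and the row of $s$ is the indicator of the full set. Row operations now turn all columns into distinct vectors $\pm e_i$, and Lemma 2 applies.

Two soft energies can therefore be disentangled on their own square. Three, as they occur at N$^3$LO, need exactly one further variable, which (3.6) provides.

### 4.2 Ladder boxes

The massless on-shell planar $L$-loop ladder box $G_L$ has $n=3L$ independent Feynman parameters and $m=4L$ divergent facets [6]. It lies in the range $n<m\le2n$, where (3.12) does not decide whether auxiliary variables are needed. We show by an explicit construction that they are not. Here we use only the regulator $\epsilon$, with $d=4-2\epsilon$, and we reuse some letters.

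**Parametrisation.** We integrate loop by loop, a standard procedure for ladders [17]. Let $k_1,\dots,k_L$ be the dual loop points and $X_0,X_1,X_\pm$ the external ones. The external separations are

$$
(X_+-X_-)^2=S>0,\qquad (X_0-X_1)^2=T>0,
$$

with all others light-like. Here $S=-s$ and $T=-t$.

Give Schwinger parameters $a_j$ and $b_j$ to the propagators $(k_j-X_\pm)^2$. Give $c_j$ to the rungs $(k_j-k_{j+1})^2$, where $k_0=X_0$ and $k_{L+1}=X_1$. Each loop is a Gaussian integral,

$$
\int\frac{d^dk}{\pi^{d/2}}\,e^{-\sum_i\omega_i(k-Y_i)^2}=\Delta^{-d/2}\,e^{-\sum_{i<l}\omega_i\omega_l(Y_i-Y_l)^2/\Delta},\qquad\Delta=\sum_i\omega_i .
$$

Just before $k_j$ is integrated, let its couplings to $X_0,X_+,X_-$ be $r_j$, $r_jA_j$, $r_jB_j$. With $r_1=c_0$ and $A_0=B_0=0$, the Gaussian formula gives

$$
\begin{aligned}
a_j&=r_j(A_j-A_{j-1}), & b_j&=r_j(B_j-B_{j-1}),\\
\Delta_j&=r_j(1+A_j+B_j)+c_j, & r_{j+1}&=r_jc_j/\Delta_j .
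\end{aligned}
$$

The final exponent is $-Tw_0-S\sum_{j\ge1}w_j$, where $w_0=r_{L+1}$ and $w_j=r_j^2A_jB_j/\Delta_j$. The change of variables is triangular, with

$$
\frac{da_j\,db_j\,dc_j}{\Delta_j^2}=\frac{dA_j\,dB_j\,dr_{j+1}}{1+A_j+B_j},\qquad 
r_j-r_{j+1}=w_j\,\frac{1+A_j+B_j}{A_jB_j}.
$$

Hence the measure, including $\prod_j\Delta_j^{-2}$, is $dw_0\prod_j dw_j\,dA_j\,dB_j/(A_jB_j)$. The sequences $A_j$ and $B_j$ are increasing, and the $w_j$ are arbitrary positive numbers.

Put $\xi_j=A_j/(1+A_j)$ and $\xi_j'=B_j/(1+B_j)$, rescale $w_j\to w_0w_j$, and integrate over $w_0$. This gives

$$
G_L=\Gamma(L+1+L\epsilon)\int d\nu(\xi)\,d\nu(\xi')\int_{\mathbb R_+^L}d^Lw\;
\frac{\prod_j(H_j^2/w_j)^\epsilon}{\big(T+S\sum_jw_j\big)^{L+1+L\epsilon}} . \tag{4.2}
$$

Here $d\nu=\prod_jd\xi_j\,(\xi_j\bar\xi_j)^{-1-\epsilon}$ on $0<\xi_1<\dots<\xi_L<1$, and

$$
H_j=\xi_j\xi_j'+\sum_{i\ge j}w_i\,(1-\xi_i\xi_i')\,\frac{\xi_j\xi_j'}{\xi_i\xi_i'},\qquad 
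\min(1,w_j)\le H_j\le1+\sum_iw_i . \tag{4.3}
$$

**The mapping.** The singularities of $d\nu$ overlap at both ends of the ordered sequence. We apply

$$
\xi_j=u_ju_{j+1}\cdots u_L,\qquad u_j=\alpha(x_j,1,\bar u_{j-1}),\qquad u_0=0, \tag{4.4}
$$

and the same map to $\xi'$.

Let $g_i=\xi_{i+1}-\xi_i$ be the gaps, with $\xi_0=0$ and $\xi_{L+1}=1$. Then (4.4) says that $x_j/\bar x_j=g_{j-1}/g_j$. Its solution is

$$
g_i=f_i/Y,\qquad f_i=\bar x_1\cdots\bar x_i\,x_{i+1}\cdots x_L,\qquad Y=\sum_{i=0}^Lf_i .
$$

Define polynomials $Y_j^\pm$ by

$$
\sum_{i<j}f_i=x_j\cdots x_L\,Y_j^-,\qquad \sum_{i\ge j}f_i=\bar x_1\cdots\bar x_j\,Y_j^+ .
$$

Using $d^L\xi=\prod_ig_i\prod_jdx_j/(x_j\bar x_j)$, we find

$$
d\nu=Y^{L-1+2L\epsilon}\prod_{j=1}^L dx_j\;x_j^{-1-j\epsilon}\;\bar x_j^{-1-(L+1-j)\epsilon}\,\big(Y_j^-Y_j^+\big)^{-1-\epsilon}. \tag{4.5}
$$

For the double box this is simply

$$
d\nu=dx_1dx_2\;(x_1\bar x_2)^{-1-\epsilon}(\bar x_1x_2)^{-1-2\epsilon}\,(x_2+\bar x_1\bar x_2)^{1+4\epsilon}.
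$$

**Theorem 4.** *For every $L$ and $K$, equations (4.2) and (4.5), followed by power maps, factorise $G_L$ near $\epsilon=0$ on a single hypercube of dimension $3L$.*

*Proof.* We check the hypotheses of Lemma 2. At $\epsilon=0$ the density with respect to the logarithmic measure is proportional to

$$
\Phi(x)\,\Phi(x')\,\frac{\prod_jw_j}{(T+S\sum_jw_j)^{L+1}},\qquad \Phi=\frac{\prod_ig_i}{\prod_j\xi_j\bar\xi_j}.
$$

The last factor has positive order in every non-zero direction of $w$-space. If $g_k$ is a largest gap, then $g_k\asymp1$ and

$$
\Phi\asymp\prod_{j\le k}\frac{g_{j-1}}{\xi_j}\prod_{j>k}\frac{g_j}{\bar\xi_j}\le1 .
$$

The order of $\Phi$ vanishes exactly when the gaps, measured by their orders, increase up to $g_k$ and decrease after it. This is the coordinate cone generated by $e_1,\dots,e_k,-e_{k+1},\dots,-e_L$. So $Z$ is a union of $(L+1)^2$ coordinate cones, on which the $w$-components vanish.

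On the $k$-th cone, a sum of consecutive $f_i$ is dominated by the term whose index is closest to $k$. Hence all $\xi_j$ and $\bar\xi_j$ are ratios of adapted polynomials.

Since $1-\xi\xi'=\bar\xi+\xi\bar\xi'$, each $H_j$ is a ratio of polynomials with an adapted denominator. By (4.3) its order vanishes on $Z$, so its numerator is adapted as well. The polynomial $T+S\sum_jw_j$ has order zero on $Z$.

Lemma 2 now applies. The integrals converge for small $\epsilon<0$, which justifies the substitutions. ∎

### 4.3 Comparison with known results

The two copies of (4.5) contain each exponent $-j\epsilon$, $j=1,\dots,L$, four times. This matches the list of facets in [6].

The leading pole comes from the corners $x_1=\dots=x_k=0$, $x_{k+1}=\dots=x_L=1$, where $Y=Y_j^\pm=1$. Each such corner contributes $(-\epsilon)^{-L}/(k!\,(L-k)!)$ to $\int d\nu$. The $w$-integral, with its Gamma function, gives $1/(S^LT)$. The coefficient of $\epsilon^{-2L}/(S^LT)$ is therefore $4$, $4$ and $16/9$ for $L=1,2,3$.

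At the corner $(k,k')$ one has $H_j=w_j$ for $j\le\max(k,k')$ and $H_j=1$ otherwise. The $w$-integral there is proportional to $T^{-1-2(L-\max(k,k'))\epsilon}$. For $L=2$ this produces the term $-5\log(T/S)/\epsilon^3$ next to $4/\epsilon^4$, after $1/(S^{2+2\epsilon}T)$ is factored out.

These values agree with the one-loop box and with Smirnov's double and triple boxes [18], up to the overall sign convention. We use them only as a check.

## 5. Conclusion

With power maps and auxiliary variables, the non-linear mapping of [1, 2] factorises every integral of the class (2.1) on one hypercube. This holds at any order and for any degree of divergence. For logarithmic integrals the dimension required lies between $\max(n,m/2)$ and $\max(n,m)$. Planar ladder boxes need no auxiliary variables at any loop order. The crossed box that resisted the mappings in [2] is covered by Theorem 1, with auxiliary variables, when its three invariants are taken independent and negative.

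The results have the following limits.

- Zeros of the polynomials inside the integration region, such as line singularities and thresholds, must be removed first.
- The mappings do not depend on $J$, but the smoothness of the remainder requires smooth $J$.
- The lower bound assumes independently regulated exponents.
- For $n<m\le2n$ we have no general criterion for avoiding auxiliary variables.
- The polynomials of Lemma 1 can have as many terms as there are sectors, and (2.2) still generates many subtraction terms. We have made no numerical tests and claim no gain in running time.

## References

[1] F. Herzog, *Disentangling singularities with non-linear mappings – a new method for NNLO*, arXiv:1201.0516.

[2] C. Anastasiou, F. Herzog and A. Lazopoulos, *On the factorization of overlapping singularities at NNLO*, arXiv:1011.4867.

[3] C. Anastasiou, F. Herzog and A. Lazopoulos, arXiv:1110.2368.

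[4] G. Salvatori, *The tropical geometry of subtraction schemes*, arXiv:2406.14606; M. Giroux, S. Mizera and G. Salvatori, *SubTropica*, arXiv:2604.20954.

[5] G. Salvatori, *The tropical subtraction scheme*, arXiv:2612.17265.

[6] O. Schnetz, *Singular parametric integration*, arXiv:2612.37029; see also L. Cesinger, A. Kardos, M. Klann, S.-O. Moch and O. Schnetz, arXiv:2611.39615.

[7] T. Binoth and G. Heinrich, arXiv:hep-ph/0004013.

[8] C. Bogner and S. Weinzierl, *Resolution of singularities for multi-loop integrals*, arXiv:0709.4092.

[9] T. Kaneko and T. Ueda, *A geometric method of sector decomposition*, arXiv:0908.2897.

[10] L. Nilsson and M. Passare, *Mellin transforms of multivariate rational functions*, arXiv:1010.5060; C. Berkesch, J. Forsgård and M. Passare, *Euler–Mellin integrals and A-hypergeometric functions*, arXiv:1103.6273.

[11] D. A. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. 4 (1995) 17.

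[12] K. Schultka, *Toric geometry and regularization of Feynman integrals*, arXiv:1806.01086.

[13] N. Arkani-Hamed, S. He and T. Lam, *Stringy canonical forms*, arXiv:1912.08707.

[14] A. Hillman, *A subtraction scheme for Feynman integrals*, arXiv:2311.03439.

[15] S. Kaliman, Proc. Amer. Math. Soc. 113 (1991) 325; V. Srinivas, Math. Ann. 289 (1991) 125.

[16] N. Linial and I. Novik, *How neighborly can a centrally symmetric polytope be?*, arXiv:math/0507280.

[17] E. Panzer, *Feynman integrals and hyperlogarithms*, arXiv:1506.07243; J. L. Bourjaily, F. Dulat and E. Panzer, *Manifestly dual-conformal loop integration*, arXiv:1901.02887.

[18] V. A. Smirnov, arXiv:hep-ph/9905323 and arXiv:hep-ph/0305142.
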